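\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{proABC}[thmABC]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Ip}{\mathfrak{p}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
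\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Induced representations and local heights]{Zeta functions of
induced representations of potent pro-$p$ groups as local height
integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kionke and Klopsch proved that the zeta functions in a globally
  defined family of induced representations of potent pro-$p$ groups are
  rational, that their poles and abscissae of convergence behave
  uniformly, and that almost all of them satisfy a functional equation.
  We give a short proof of their theorem, for all the primes and
  congruence levels that it covers.

  Each zeta function is the integral of a power of the local height
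  attached to a closed embedding of affine space by Pfaffians. On a
  suitable compactification the integrand is locally a single monomial.
  Geometric series therefore replace the polyhedral cones and the
  combinatorial reciprocity used in earlier proofs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%

\section{Introduction}

The irreducible representations of a compact $p$-adic Lie group can
rarely be classified, but they can often be counted, and the resulting
Dirichlet series have been studied intensively; see, for instance,
\cite{Ja06,AKOV12,AKOV13}. Kionke and Klopsch~\cite{KK19} extended the
subject by counting the constituents of an induced representation. Their
main theorem describes the rationality, the poles and the functional
equations of these series in globally defined families. The purpose of
this note is to give a simpler proof of that theorem.

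\subsection{Background on zeta functions of induced representations}
Let $H$ be a closed subgroup of a profinite group $G$, and let
$\rho=\Ind_H^G(1)$ be the representation of $G$ on the locally constant
functions $H\backslash G\to\C$. Write $r_N(\rho)$ for the number of its
irreducible constituents of dimension~$N$, counted with multiplicity.
When these numbers are finite, the \emph{zeta function} of $\rho$ is
\[
  \zeta_\rho(s)=\sum_{N\ge1}r_N(\rho)N^{-s},
\]
and $\alpha(\zeta_\rho)$ denotes its abscissa of convergence. For $H=1$
this is the usual representation zeta function of $G$, evaluated at $s-1$.

A \emph{Lie lattice} over a ring is a Lie algebra that is free of finite
rank as a module. A $\Z_p$-Lie lattice $L$ is \emph{potent} if $p$ is odd
and $\gamma_{p-1}(L)\subseteq pL$, or if $p=2$ and $[L,L]\subseteq4L$. The
Hausdorff series then makes the set $L$ into a pro-$p$ group $\exp(L)$.

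\subsection{Summary of main results}\label{sec:setup}
Fix a number field $K_0$, a finite set $S$ of maximal ideals of its ring
of integers $O_{K_0}$, and the ring $R=O_{K_0,S}$ of $S$-integers. Let
$\fh\subseteq\fg$ be $R$-Lie lattices such that $\fh$ is a direct summand
of the module $\fg$ and
\begin{equation}\label{equ:FAb}
  \abs{\fg:\fh+[\fg,\fg]}<\infty .
\end{equation}
Let $d$ be the rank of $\fg/\fh$; it is called $m+1$ in~\cite{KK19}.

By a \emph{prime} $\Ip$ of a finite extension $K$ of $K_0$ we mean a
maximal ideal of the integral closure of $R$ in~$K$. The completion
$K_\Ip$ has valuation ring $O_\Ip$, uniformiser $\pi_\Ip$, and residue
field $\kappa_\Ip$ of size $q_\Ip$ and characteristic~$p$. Put
$\fg_\Ip=O_\Ip\otimes_R\fg$ and $\fh_\Ip=O_\Ip\otimes_R\fh$. A positive
integer $r$ is \emph{permissible} if $\pi_\Ip^r\fg_\Ip$ and
$\pi_\Ip^r\fh_\Ip$ are potent as $\Z_p$-Lie lattices. For such $r$ we set
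\[
  \rho_{\Ip,r}=\Ind_{\exp(\pi_\Ip^r\fh_\Ip)}^{\exp(\pi_\Ip^r\fg_\Ip)}(1).
\]

\begin{thmABC}[{Kionke--Klopsch \cite[Theorem~D]{KK19}}]\label{thm:A}
  Let $\Ip$ range over the primes of all finite extensions $K$ of $K_0$,
  and $r$ over the permissible integers.
  \begin{enumerate}[\rm(1)]
  \item We have
    $\zeta_{\rho_{\Ip,r}}(s)=(1-q_\Ip^{-1})\,q_\Ip^{rd}\,Z_\Ip(s)$, where
    $Z_\Ip(s)$ is independent of $r$ and is a quotient of two polynomials
    in $q_\Ip^{-s}$ with integer coefficients.
  \item The set $P$ of real parts of poles of all the functions $Z_\Ip$
    is finite and consists of rational numbers.
  \item For a suitable finite extension $K_1$ of $K_0$ we have
    $\alpha(\zeta_{\rho_{\Ip,r}})=\max P$ whenever $K\supseteq K_1$.
  \item There exist a finite set $T\supseteq S$ of maximal ideals of
    $O_{K_0}$, a rational function $F\in\Q(Q,t,X_1,\dots,X_g)$ and, for
    each maximal ideal $\Ip_0\notin T$, non-zero algebraic integers
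    $\lambda_1,\dots,\lambda_g$ with the following property. If $\Ip$
    lies over $\Ip_0$ with inertia degree $f$, and $q=q_{\Ip_0}$, then
    \[
      Z_\Ip(s)=F(q^{-f},q^{-fs},\lambda_1^f,\dots,\lambda_g^f)
    \]
    and
    \[
      F(q^{f},q^{fs},\lambda_1^{-f},\dots,\lambda_g^{-f})
      =-q^{f(d-1)}Z_\Ip(s).
    \]
    Equivalently, in terms of the formula in \textup{(1)},
    \[
      \zeta_{\rho_{\Ip,r}}(s)
      \Big\vert_{\substack{q\to q^{-1}\\ \lambda_j\to\lambda_j^{-1}}}
      =q^{fd(1-2r)}\,\zeta_{\rho_{\Ip,r}}(s).
    \]
  \end{enumerate}
\end{thmABC}

If $d=0$, then $\zeta_{\rho_{\Ip,r}}=1$ and the theorem holds with
$F=(1-Q)^{-1}$ and $\max\varnothing=-\infty$. From now on we assume that
$d\ge1$.

In Section~\ref{sec:compactification} we attach to $(\fg,\fh)$ a smooth
compactification $Y$ of affine $d$-space over $K_0$, with good reduction
outside a finite set $T$. Let $\calE$ be the set of its boundary
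components. Each $E\in\calE$ carries two integers $a_E\ge1$ and $b_E$. For
$I\subseteq\calE$ put $Y_I=\bigcap_{E\in I}E$, so that $Y_\varnothing=Y$.
The proof of Theorem~\ref{thm:A} gives the following explicit description.

\begin{proABC}\label{pro:B}
  Let $\Ip$ be a prime and let $r$ be permissible.
  \begin{enumerate}[\rm(1)]
  \item We have $\alpha(\zeta_{\rho_{\Ip,r}})=
    \max\{b_E/a_E\mid E\in\calE,\ E(K_\Ip)\ne\varnothing\}$.
  \item If $\Ip$ does not lie over $T$, then
    \[
      \zeta_{\rho_{\Ip,r}}(s)=q_\Ip^{(r-1)d}\sum_{I\subseteq\calE}
      \abs{Y_I(\kappa_\Ip)}\prod_{E\in I}
      \frac{q_\Ip-q_\Ip^{a_Es-b_E}}{q_\Ip^{a_Es-b_E}-1}.
    \]
  \end{enumerate}
\end{proABC}

\subsection{Further discussion and earlier work}

\subsubsection{}
Kionke and Klopsch express $\zeta_{\rho_{\Ip,r}}$ as an integral over
$K_\Ip^d$ whose integrand is a power of a maximum of Pfaffians. They
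separate the radial variable from the point in $\PP^{d-1}$, and
monomialise the Pfaffian ideals of the various degrees on $\PP^{d-1}$. The
maximum over the degrees survives, as a piecewise linear function of the
valuations. To handle it, \cite[Section~5]{KK19} uses decompositions into
cones, generating functions of inhomogeneous linear Diophantine systems, a
separate argument that the largest candidate pole is not cancelled,
Stanley's reciprocity theorem~\cite{St74}, and a combinatorial
resummation. This combination of resolutions and cones follows
Voll~\cite{Vo10}. It also underlies the case $\fh=0$, due to Avni,
Klopsch, Onn and Voll~\cite{AKOV13}, and related results
in~\cite{DV17,Ro18}.

We keep the radial variable and use all the Pfaffians together, including
the constant one, as the coordinates of a single map to projective space.
Hypothesis~\eqref{equ:FAb} makes this map an embedding, and the maximum of
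the Pfaffians is the associated local height. Once the closure of the
image is resolved, the height is locally a monomial, and none of the
combinatorial steps above is needed. This observation is the contribution
of the present note. We are not aware of an earlier use of it for
representation zeta functions.

\subsubsection{}
The remaining ideas are known. The integral formula is
\cite[Proposition~C(1)]{KK19}, which builds on~\cite{Ja06,AKOV13}. We
reprove it, borrowing from~\cite{KK19} the idea of twisting by linear
characters when $p=2$. The evaluation of monomial integrals chart by chart
goes back to Igusa (see~\cite{Ig00}) and Denef~\cite{De87}. Chambert-Loir
and Tschinkel developed it for heights on compactifications
\cite[Theorem~9.1]{CT02}, \cite{CT10}; once the height has been
identified, Proposition~\ref{pro:B} is an instance of their formulae. We
include the short computation. The passage from such a formula to a
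functional equation is due to Denef and Meuser~\cite{DM91}.

Apart from basic $p$-adic Lie theory and algebraic geometry, we quote
three results: the orbit method, resolution of singularities, and the
cohomological formula for point counts (Theorems~\ref{thm:orbit},
\ref{thm:Hironaka} and~\ref{thm:Weil}). All three are also used
in~\cite{KK19}. Our proof assumes no result proved in that paper.

\subsection{Organisation}
In Section~\ref{sec:orbit} we write the zeta function as a height
integral. In Section~\ref{sec:Denef} we evaluate the integral and prove
Theorem~\ref{thm:A} and Proposition~\ref{pro:B}.
Section~\ref{sec:examples} contains two illustrations.

%%%%%

\section{From induced representations to heights via the orbit method}
\label{sec:orbit}

\subsection{Potent pro-$p$ groups}
Let $L$ be a potent $\Z_p$-Lie lattice and let $G=\exp(L)$, with
underlying set~$L$; see~\cite{La65,Go07}. The term of degree $j$ in the
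Hausdorff series is a Lie polynomial with coefficients in
$p^{-\lfloor(j-1)/(p-1)\rfloor}\Z_p$. By potency, the group law is
therefore given by power series over $\Z_p$ in the coordinates of $L$, and
it descends to each finite set $L/p^\ell L$. For $p=2$ it agrees with
addition modulo~$2L$.

Let $L^\vee$ be the group of continuous additive characters
$L\to\C^\times$, with the co-adjoint action of $G$. For $\omega\in L^\vee$
put $L_\omega=\{X\in L\mid\omega([X,L])=1\}$.

\begin{thm}[Orbit method]\label{thm:orbit}
  The orbit of $\omega\in L^\vee$ has $\abs{L:L_\omega}$ elements. There
  is a bijection $\Omega\mapsto\chi_\Omega$ from the $G$-orbits in
  $L^\vee$ to the continuous irreducible characters of $G$ such that
  \begin{equation}\label{equ:Kirillov}
    \chi_\Omega(X)=\abs{\Omega}^{-1/2}\sum_{\omega\in\Omega}\omega(X)
    \qquad\text{for all }X\in2L .
  \end{equation}
\end{thm}

The method goes back to Howe~\cite{Ho77}. For odd $p$, where $2L=L$, this
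version is due to Gonz\'alez-S\'anchez \cite[Theorem~5.2]{Go09}. For
$p=2$, where $2L$ is the subgroup $G^2$, it is due to Jaikin-Zapirain
\cite[Lemma~2.3 and Theorem~2.12]{Ja06}. See also
\cite[Section~2]{AKOV13}.

\begin{lem}\label{lem:count}
  Let $M$ be a potent Lie sublattice of $L$, and let
  $\rho=\Ind_{\exp(M)}^G(1)$. For every $N\ge1$, allowing infinite
  values,
  \[
    N\,r_N(\rho)=\#\{\omega\in L^\vee\mid\omega(M)=1,\
    \abs{L:L_\omega}=N^2\}.
  \]
\end{lem}

\begin{proof}
  Fix $\ell\ge1$, put $\bar L=L/p^\ell L$, and let $\bar G$ be the
  quotient of $G$ with this underlying set. Since $p^\ell L\subseteq2L$,
  formula~\eqref{equ:Kirillov} shows that $\chi_\Omega$ factors through
  $\bar G$ if and only if $\Omega\subseteq\bar L^\vee$. It also gives
  $\deg\chi_\Omega=\abs{\Omega}^{1/2}$. Hence the identity
  \begin{equation}\label{equ:sums}
    N\sum_{\substack{\chi\in\Irr(\bar G)\\ \deg\chi=N}}\chi(X)
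    =\sum_{\substack{\omega\in\bar L^\vee\\ \abs{L:L_\omega}=N^2}}
    \omega(X)
  \end{equation}
  holds for $X\in2\bar L$. If $X\in\bar L\smallsetminus2\bar L$, then
  $p=2$ and some additive character $\tau$ of $L/2L$ has $\tau(X)=-1$.
  This $\tau$ is also a linear character of $\bar G$, and
  $L_{\tau\omega}=L_\omega$ for all~$\omega$. Multiplication by $\tau$
  thus permutes the characters in each sum, so both sums vanish at~$X$.
  Therefore \eqref{equ:sums} holds on all of $\bar L$.

  Now average \eqref{equ:sums} over the image of $M$ in $\bar L$, which is
  a subgroup for both operations. By Frobenius reciprocity, the average of
  $\chi$ is its multiplicity in $\rho$. The average of $\omega$ is $1$ if
  $\omega(M)=1$, and $0$ otherwise. Letting $\ell\to\infty$ proves the
  lemma.
\end{proof}

\subsection{Pfaffians and the height integral}
We return to the setting of Section~\ref{sec:setup}. Fix a prime $\Ip$.
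Until Section~\ref{sec:funeq} we write $\ff,\fo,\pi,\kappa,q$ for
$K_\Ip,O_\Ip,\pi_\Ip,\kappa_\Ip,q_\Ip$. We normalise the absolute value and
the Haar measure on $\ff$ by $\abs{\pi}=q^{-1}$ and $\vol(\fo)=1$.

For an alternating $n\times n$ matrix $A$ and a set
$J\subseteq\{1,\dots,n\}$ of even size, let $\Pf_J(A)$ be the Pfaffian of
the principal submatrix indexed by~$J$. In particular,
$\Pf_\varnothing(A)=1$.

\begin{lem}\label{lem:Pfaffian}
  If $A$ is an alternating $n\times n$ matrix over $\ff$, then
  $\{v\in\fo^n\mid Av\in\fo^n\}$ has index $\max_J\abs{\Pf_J(A)}^2$
  in~$\fo^n$.
\end{lem}

\begin{proof}
  Put $\eta=\sum_{i<j}A_{ij}\,e_i\wedge e_j$. The $\Pf_J(A)$ are the
  coefficients of $\exp(\eta)$ in the exterior algebra of $\ff^n$. Hence
  both quantities are unchanged by $A\mapsto gAg^{\mathrm{tr}}$ with
  $g\in\mathrm{GL}_n(\fo)$. By the normal form for alternating matrices
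  over a principal ideal domain, we may assume that
  $\eta=\sum_i c_i\,e_{2i-1}\wedge e_{2i}$. Then
  $\exp(\eta)=\prod_i(1+c_i\,e_{2i-1}\wedge e_{2i})$, and both quantities
  equal $\prod_i\max\{1,\abs{c_i}\}^2$.
\end{proof}

The module $\fg/\fh$ is stably free over the Dedekind ring $R$, hence
free. Choose a basis of it, and regard the points $x$ of affine space
$\A^d$ as linear forms on $\fg$ that vanish on~$\fh$. Choose also a basis
$e_1,\dots,e_n$ of $\fg$. We define
\[
  A(x)=\bigl(x([e_i,e_j])\bigr)_{i,j}
  \qquad\text{and, for $x\in\ff^d$,}\qquad
  \hgt(x)=\max_J\abs{\Pf_J(A(x))} .
\]

\begin{pro}\label{pro:integral}
  For every permissible $r$,
  \[
    \zeta_{\rho_{\Ip,r}}(s)=q^{rd}\,\Phi_\Ip(s),
    \qquad\text{where}\quad
    \Phi_\Ip(s)=\int_{\ff^d}\hgt(x)^{-1-s}\,\abs{\di x} .
  \]
  The series has finite coefficients and converges absolutely at $s$ if
  and only if the integral converges absolutely at~$s$.
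\end{pro}

\begin{proof}
  Put $L=\pi^r\fg_\Ip$ and $M=\pi^r\fh_\Ip$. Choose an additive character
  $\psi$ of $\ff$ that is trivial on $\fo$ but not on $\pi^{-1}\fo$. The
  characters of $L/M$ are
  \[
    \omega_x(X)=\psi(\pi^{-2r}x(X)),
  \]
  one for each coset $x+\pi^r\fo^d$ in $\ff^d$. Each such coset has volume
  $q^{-rd}$. For $X\in\fg_\Ip$ we have $\pi^rX\in L_{\omega_x}$ if and
  only if $x([X,\fg_\Ip])\subseteq\fo$. Lemma~\ref{lem:Pfaffian} therefore
  gives $\abs{L:L_{\omega_x}}=\hgt(x)^2$, and Lemma~\ref{lem:count}
  becomes
  \[
    r_N(\rho_{\Ip,r})=q^{rd}N^{-1}\vol\{x\in\ff^d\mid\hgt(x)=N\}.
  \]
  Multiply by $N^{-s}$ and sum over $N$.
\end{proof}

%%%%%

\section{A Denef-type formula from the boundary at infinity}
\label{sec:Denef}

\subsection{The compactification}\label{sec:compactification}
The constructions in this subsection take place over $K_0$ and do not
depend on~$\Ip$. We use the following form of resolution of singularities;
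see \cite{Hi64} or \cite[Theorems~3.26 and~3.27]{Ko07}.

\begin{thm}[Hironaka]\label{thm:Hironaka}
  Let $U$ be a smooth dense open subset of a projective variety
  $\overline U$ over a field of characteristic $0$. There are a smooth
  projective variety $Y$ and a morphism $Y\to\overline U$ that is an
  isomorphism over $U$, such that $Y\smallsetminus U$ is a divisor with
  simple normal crossings.
\end{thm}

Let $\PP$ be the projective space with a coordinate $z_J$ for each
$J\subseteq\{1,\dots,n\}$ of even size, and consider
\[
  \phi\colon\A^d\to\PP,\qquad x\mapsto\bigl(\Pf_J(A(x))\bigr)_J .
\]
The Pfaffians with $\abs{J}=2$ are the linear forms $x([e_i,e_j])$. A
common zero $x\in K_0^d$ of these forms vanishes on $\fh+[\fg,\fg]$, so
$x=0$ by~\eqref{equ:FAb}. They therefore span all linear forms on $\A^d$,
and $\phi$ is a closed embedding of $\A^d$ in the affine space
$\{z_\varnothing\ne0\}$.

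Apply Theorem~\ref{thm:Hironaka} to $U=\phi(\A^d)$ and its closure
in~$\PP$. We obtain a smooth projective variety $Y\supseteq\A^d$ to which
$\phi$ extends, and we pull the $z_J$ back to~$Y$. The boundary
$Y\smallsetminus\A^d$ has simple normal crossings and is exactly the zero
set of $z_\varnothing$. Let $\calE$ be the set of its irreducible
components. The form $\di x=\di x_1\wedge\dots\wedge\di x_d$ has no zeros
or poles on $\A^d$. We can thus define integers $a_E\ge1$ and $b_E$ by
\[
  \dv(z_\varnothing)=\sum_{E\in\calE}a_E\,E,\qquad
  \dv(\di x)=-\sum_{E\in\calE}(a_E+b_E+1)\,E .
\]

Cover $Y$ by finitely many open sets $V$, called \emph{charts}, with the
following properties. Some $z_J$ has no zero on $V$, and there are \'etale
coordinates $y=(y_1,\dots,y_d)\colon V\to\A^d$ such that each $E$ meeting
$V$ is cut out on $V$ by one of them, denoted~$y_E$. On a chart we have
\begin{equation}\label{equ:chart}
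  z_\varnothing/z_J=u\prod_E y_E^{a_E},\qquad
  \di x=u'\prod_E y_E^{-a_E-b_E-1}\,\di y,
\end{equation}
where $E$ runs over the components meeting $V$, and $u,u'$ are units
on~$V$.

This is a finite collection of data, so it spreads out over $O_{K_0,T}$
for some finite $T\supseteq S$; see \cite[Section~3.2]{Po17}. Explicitly,
we choose $T$ and models of $Y$, the $E$ and $\phi$ over $O_{K_0,T}$,
denoted by the same letters, such that:
\begin{itemize}
\item each $Y_I$, including $Y$, is empty or smooth and projective of pure
  relative dimension $d-\abs{I}$;
\item the charts extend to an open cover of the model, meeting the same
  components and having the same properties, including \eqref{equ:chart}
  with units $u,u'$.
\end{itemize}

\subsection{$p$-Adic integrals}
We regard $\ff^d$ as an open subset of the compact analytic manifold
$Y(\ff)$. Since $\Pf_{J'}(A(x))=z_{J'}/z_\varnothing$, it follows from
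\eqref{equ:chart} that on $V(\ff)\cap\ff^d$
\begin{equation}\label{equ:monomial}
  \hgt=c\prod_E\abs{y_E}^{-a_E},\qquad
  \abs{\di x}=c'\prod_E\abs{y_E}^{-a_E-b_E-1}\,\abs{\di y},
\end{equation}
where $c=\abs{u}^{-1}\max_{J'}\abs{z_{J'}/z_J}$ and $c'=\abs{u'}$. The
functions $c$ and $c'$ are continuous on all of $V(\ff)$ and take values
in~$q^\Z$. They are therefore locally constant.

\begin{dfn}
  A \emph{box of type} $I\subseteq\calE$ is an open set
  $B\subseteq Y(\ff)$ with analytic coordinates
  $y\colon B\xrightarrow{\sim}(\pi\fo)^d$ such that the components meeting
  $B$ are those in $I$, they are cut out by distinct coordinates $y_E$,
  and \eqref{equ:monomial} holds on $B\cap\ff^d$ with products over $I$
  and with constants $c,c'\in q^\Z$.
\end{dfn}

The geometric series
\[
  \int_{\pi\fo}\abs{y}^{w-1}\abs{\di y}
  =(1-q^{-1})\sum_{j\ge1}q^{-jw}=q^{-1}\,\frac{q-1}{q^w-1}
\]
converges absolutely if and only if $\operatorname{Re}(w)>0$. For a box
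$B$ of type $I$ it yields
\begin{equation}\label{equ:box}
  \int_{B\cap\ff^d}\hgt(x)^{-1-s}\,\abs{\di x}
  =c^{-1-s}c'\,q^{-d}\prod_{E\in I}\frac{q-1}{q^{a_Es-b_E}-1},
\end{equation}
with absolute convergence if and only if $\operatorname{Re}(s)>b_E/a_E$
for all $E\in I$.

\begin{lem}\label{lem:boxes}
  \textup{(1)} For every $\Ip$, the manifold $Y(\ff)$ is a finite disjoint
  union of boxes.

  \textup{(2)} If $\Ip$ does not lie over $T$, then the fibre of the
  reduction map $Y(\ff)=Y(\fo)\to Y(\kappa)$ over a point $\xi$ is a box
  of type $\{E\mid\xi\in E(\kappa)\}$ with $c=c'=1$.
\end{lem}

\begin{proof}
  For a chart $V$, call an open set $B\subseteq V(\ff)$ a \emph{small
  ball} if $c$ and $c'$ are constant on $B$ and $y$ maps $B$
  isomorphically onto a coset $w+(\pi^\ell\fo)^d$, where $w\in\ff^d$ and
  $\ell\in\Z$. Whenever $w_j\in\pi^\ell\fo$, we take $w_j=0$. For every
  other $j$, the function $\abs{y_j}$ is a constant power of $q$ on $B$,
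  and can be absorbed into $c$ and~$c'$. Thus $B$ is a box with
  coordinates $\pi^{1-\ell}(y-w)$.

  (1) By the inverse function theorem and compactness, finitely many small
  balls $B_1,\dots,B_k$ cover $Y(\ff)$. Each set
  $B_i\smallsetminus(B_1\cup\dots\cup B_{i-1})$ is open and compact in
  $B_i$, so it is a finite disjoint union of small balls.

  (2) Choose a chart $V$ of the model that contains $\xi$. The fibre over
  $\xi$ lies in $V(\fo)$. There $u,u'$ take unit values and the
  $z_{J'}/z_J$ take integral values, so $c=c'=1$. By Hensel's lemma the
  fibre is a small ball with $\ell=1$. No rescaling is needed, and the
  absorbed factors are the $\abs{y_E}$ with $\xi\notin E(\kappa)$, which
  equal~$1$.
\end{proof}

\subsection{Rationality and the abscissa of convergence}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}(1)--(3)} and
  Proposition~\textup{\ref{pro:B}(1)}]
  By Lemma~\ref{lem:boxes}(1), the integral $\Phi_\Ip(s)$ is a finite sum
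  of terms~\eqref{equ:box}. Hence
  \[
    Z_\Ip(s):=(1-q^{-1})^{-1}\Phi_\Ip(s)
  \]
  lies in $\Q(q^{-s})$, and the real parts of its poles belong to the set
  $\{b_E/a_E\mid E\in\calE\}$, which is independent of~$\Ip$. Together
  with Proposition~\ref{pro:integral}, this proves parts (1) and (2) of
  the theorem.

  A component $E$ occurs in the type of one of the boxes if and only if
  $E(\ff)\ne\varnothing$. At least one component does, because $\ff^d$ is
  not compact. Since a Dirichlet series with non-negative coefficients has
  equal abscissae of convergence and absolute convergence, the criterion
  after \eqref{equ:box} gives Proposition~\ref{pro:B}(1).

  Let $\alpha_0=\max_{E\in\calE}b_E/a_E$, attained at $E_0$, and choose a
  finite extension $K_1$ of $K_0$ with $E_0(K_1)\ne\varnothing$. If
  $K\supseteq K_1$, then $E_0(\ff)\ne\varnothing$, and so
  $\alpha(\zeta_{\rho_{\Ip,r}})=\alpha_0$. Moreover, all the terms
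  \eqref{equ:box} are positive for real $s>\alpha_0$, and at least one
  tends to $+\infty$ as $s$ decreases to~$\alpha_0$. Thus $\alpha_0$ is a
  pole of $Z_\Ip$, and $\max P=\alpha_0$. This proves part~(3).
\end{proof}

\subsection{The functional equation}\label{sec:funeq}
For $E\in\calE$ define
\[
  W_E(Q,t)=\frac{Q^{-1}-1}{Q^{b_E}t^{-a_E}-1}-1
          =\frac{Q^{-1}-Q^{b_E}t^{-a_E}}{Q^{b_E}t^{-a_E}-1}.
\]
The second expression shows that
\begin{equation}\label{equ:W}
  W_E(Q^{-1},t^{-1})=Q\,W_E(Q,t).
\end{equation}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:B}(2)}]
  Put $Q=q_\Ip^{-1}$ and $t=q_\Ip^{-s}$. Sum \eqref{equ:box} over the
  boxes of Lemma~\ref{lem:boxes}(2) and expand the products:
  \begin{equation}\label{equ:Denef}
    \Phi_\Ip(s)=Q^d\sum_{\xi\in Y(\kappa_\Ip)}\ \prod_{E\ni\xi}(1+W_E)
    =Q^d\sum_{I\subseteq\calE}\abs{Y_I(\kappa_\Ip)}\prod_{E\in I}W_E .
  \end{equation}
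  Now apply Proposition~\ref{pro:integral}.
\end{proof}

The point counts in \eqref{equ:Denef} have a symmetry that complements
\eqref{equ:W}.

\begin{thm}[Grothendieck, Deligne]\label{thm:Weil}
  Let $\mathcal X$ be a smooth projective scheme of pure relative
  dimension $e$ over $O_{K_0,T}$. There are signs
  $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$ such that, for every maximal
  ideal of $O_{K_0,T}$, with residue field $\F_q$, there are non-zero
  algebraic integers $\lambda_1,\dots,\lambda_k$ satisfying
  \[
    \abs{\mathcal X(\F_{q^f})}=\sum_j\epsilon_j\lambda_j^f
    =q^{ef}\sum_j\epsilon_j\lambda_j^{-f}\qquad\text{for all }f\ge1.
  \]
\end{thm}

Here the $\lambda_j$ are the Frobenius eigenvalues on $\ell$-adic
cohomology, and $\epsilon_j$ records the parity of the degree. The first
equality is the trace formula and the second is Poincar\'e duality. The
Betti numbers are independent of the maximal ideal by smooth proper base
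change. See \cite[Chapter~VI]{Mi80} for these facts, and
\cite[Th\'eor\`eme~1.6]{De74} for integrality.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}(4)}]
  Apply Theorem~\ref{thm:Weil} to each non-empty $Y_I$, obtaining signs
  $\epsilon_{I,j}$. Take one indeterminate $X_{I,j}$ for each sign, and
  put
  \[
    F=\frac{Q^d}{1-Q}\,\Sigma,\qquad\text{where}\quad
    \Sigma=\sum_{I}\Bigl(\sum_j\epsilon_{I,j}X_{I,j}\Bigr)
           \prod_{E\in I}W_E(Q,t).
  \]
  Let $\Ip_0\notin T$, let $q=q_{\Ip_0}$, and let $\lambda_{I,j}$ be the
  corresponding algebraic integers. For $\Ip$ of inertia degree $f$ over
  $\Ip_0$, substitute $Q=q^{-f}$, $t=q^{-fs}$ and
  $X_{I,j}=\lambda_{I,j}^f$. By \eqref{equ:Denef} we obtain
  $Z_\Ip(s)=F$ and $\zeta_{\rho_{\Ip,r}}(s)=Q^{(1-r)d}\,\Sigma$.

  Now invert $Q$, $t$ and the $X_{I,j}$. In the summand of $\Sigma$
  indexed by $I$, the bracket is multiplied by $Q^{d-\abs{I}}$, by
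  Theorem~\ref{thm:Weil}, and the product is multiplied by $Q^{\abs{I}}$,
  by~\eqref{equ:W}. Hence $\Sigma$ is multiplied by $Q^d$. It follows that
  $F$ is multiplied by $-Q^{1-d}=-q^{f(d-1)}$, and
  $\zeta_{\rho_{\Ip,r}}(s)$ by $Q^{(2r-1)d}=q^{fd(1-2r)}$.
\end{proof}

%%%%%

\section{Examples}\label{sec:examples}

In both examples $R=\Z$ and $q=q_\Ip$.

\begin{exa}
  Let $\fg=\mathfrak{sl}_2(\Z)$ and $\fh=0$. In the standard basis
  $\phi(x)=(1:2x_2:-2x_3:x_1)$, so we may take $Y=\PP^3$ and $T=\{2\Z\}$.
  The boundary is the plane $E$ at infinity, along which $\di x$ has a
  pole of order~$4$. Thus $(a_E,b_E)=(1,2)$, and for odd $p$
  Proposition~\ref{pro:B} gives
  \[
    \zeta_{\rho_{\Ip,r}}(s)
    =q^{3r-3}\Bigl(\abs{\PP^3(\F_q)}
      +\abs{\PP^2(\F_q)}\,\frac{q-q^{s-2}}{q^{s-2}-1}\Bigr)
    =q^{3r}\,\frac{1-q^{-1-s}}{1-q^{2-s}} .
  \]
  After the shift $s\mapsto s+1$, this is the formula of
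  \cite[Theorem~1.2]{AKOV12}.
\end{exa}

\begin{exa}
  Let $\fh$ consist of the upper triangular matrices in
  $\fg=\mathfrak{gl}_3(\Z)$. According to \cite[Section~7.1]{KK19},
  \[
    \hgt(x)=\max\{1,\abs{x_1}^2,\abs{x_2}^2,\abs{x_3}^2,
                  \abs{x_1^2x_2},\abs{x_1x_2^2}\}.
  \]
  Along the divisor at infinity of the weighted projective space
  $\PP(1,2,2,3)$, the coordinates have poles of orders $2,2,3$. The
  largest pole order of the displayed monomials is $6$, and $\di x$ has a
  pole of order~$8$. On a compactification $Y$ dominating this space, the
  divisor therefore has $(a_E,b_E)=(6,1)$. These numbers match the factor
  $1-q^{1-6s}$ in the denominator, and the abscissa $1/6$, that Kionke and
  Klopsch found by direct calculation.
\end{exa}

%%%%%

\end{document}
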